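\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{times}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\mathbf E}
\newcommand{\Pp}{\mathbf P}
\newcommand{\I}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fT}{\mathfrak T}
\newcommand{\sA}{\mathsf A}
\newcommand{\sG}{\mathsf G}
\newcommand{\sL}{\mathsf L}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\head}[1]{\medskip\noindent\textsc{#1}\ }

\begin{document}
\title{\bf Self-similar real trees as fixed points:\\ a short proof by linearity}
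\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Broutin and Sulzbach proved that a random compact measured metric space which is distributed like a tree-like gluing of rescaled copies of itself is determined, up to scale and massless parts, by the gluing rule, and that it is the real tree encoded by a self-similar excursion. We give a short and elementary proof of their full theorem. Gluing is linear in the distances, so it acts on the difference of two solutions, and it is enough to follow this difference at two sample points. The method also gives the attractiveness of the fixed point, and its Hausdorff and Minkowski dimensions without the regularity assumptions previously imposed on the scaling factors.
\end{abstract}

\section{Introduction}

The Brownian continuum random tree (CRT) of Aldous \cite{Al91} is the first of many random real trees that describe large branching structures. Several of these trees are made of smaller copies of themselves. The Brownian CRT splits at a suitable branch point into three rescaled independent copies \cite{Al94}, and the tree dual to the recursive triangulation of the disk splits into two \cite{CLG,BS15}. Each such decomposition is a fixed point equation for the law of a random metric space, and one may ask how much of the tree can be read off the equation:
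\begin{itemize}
\item[(i)] \emph{Is there exactly one solution, up to scale?}
\item[(ii)] \emph{Does iteration lead to it?}
\item[(iii)] \emph{What are its fractal dimensions?}
\end{itemize}

For the Brownian CRT, Albenque and Goldschmidt \cite{AG} settled (i), and (ii) in the Gromov--Prokhorov sense. Broutin and Sulzbach \cite{BS} then treated all three questions for gluings along an arbitrary finite tree, with separate scaling factors for distances and masses. Their main theorem, stated below as Theorem~\ref{thm:main}, answers (i). Both papers begin with the theorem of Durrett and Liggett \cite{DL} on the smoothing transform, and go on to the joint law of $n$ sample points through an induction on $n$. Other kinds of decomposition have been studied by Rembart and Winkel \cite{RW} (grafting on a spine), by Chee, Rembart and Winkel \cite{CRW} (countably many trees glued at one point) and by Iziquel \cite{Iz} (gluing on blocks that add length).

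The purpose of this note is to prove Theorem~\ref{thm:main} with no induction on the number of points and no external fixed point theorem. We then show that short arguments also answer (ii) and (iii), under weaker assumptions than in \cite{BS}. Section~\ref{sec:overview} says which ideas come from earlier work.

\medskip\noindent\textbf{Organization of the paper.}\ Section~\ref{sec:settings} sets up the equations, and Section~\ref{sec:results} states the results. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:scalar}--\ref{sec:paths}. The two complements, attractiveness and dimensions, are proved in Sections~\ref{sec:attr} and~\ref{sec:geom}.

\section{Settings and preliminaries}\label{sec:settings}

The framework is that of \cite{BS}. Throughout, $\xi$ is uniform on $[0,1]$ and independent of everything else, $\|f\|$ is the supremum norm of a function, and $\|X\|_m=\E[|X|^m]^{1/m}$.

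\subsection{Spaces, distance matrices and real trees}

By a \emph{space} $\fX=(\cX,d,\mu,\rho)$ we mean a compact metric space with a probability measure $\mu$ and a root $\rho$, up to isometries preserving both. Its height is $\|\fX\|=\sup_x d(\rho,x)$. To compare two spaces, embed them isometrically in a third, add the distance between the roots, the Hausdorff distance and the Prokhorov distance, and take the infimum over embeddings. This is the Gromov--Hausdorff--Prokhorov (GHP) distance, for which the set of spaces is Polish \cite{ADH}. Omitting the Hausdorff term gives the Gromov--Prokhorov (GP) pseudodistance.

\head{Distance matrices.} Given a random space $\fX$, let $\zeta_0=\rho$ and let $\zeta_1,\zeta_2,\dots$ be conditionally i.i.d.\ with law $\mu$. The \emph{distance matrix} of $\fX$ is $D=(d(\zeta_k,\zeta_l))_{k,l\ge0}$. Let $\fX[k]$ be the subspace $\{\zeta_0,\dots,\zeta_k\}$, with root $\zeta_0$ and the empirical measure of $\zeta_1,\dots,\zeta_k$. It is a continuous function of finitely many entries of $D$. Almost surely, the sample is dense in the compact set $\supp\mu$ and the empirical measures converge to $\mu$, so that
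\begin{equation}\label{eq:recon}
\fX[k]\longrightarrow(\supp\mu\cup\{\rho\},d,\mu,\rho)\qquad\text{for the GHP distance.}
\end{equation}
Hence the law of $D$ determines the law of the limit. This is the compact case of Gromov's reconstruction theorem \cite{Gr}.

\head{Real trees.} An \emph{excursion} is a continuous function $f:[0,1]\to[0,\infty)$ with $f(0)=f(1)=0$. The quotient of $[0,1]$ by the pseudometric
\[
d_f(s,t)=f(s)+f(t)-2\min_{[s\wedge t,\,s\vee t]}f
\]
is a real tree $\cT_f$, see \cite{LG}. Rooted at the image of $0$ and equipped with the image of Lebesgue measure, it is a space $\fT_f$ whose measure has full support.

\subsection{Recursive decompositions of metric spaces}

Fix a rooted plane tree $\Gamma$ with $K\ge2$ nodes, labelled $1,\dots,K$ in depth-first order. Let $\Gamma_i$ consist of $i$ and its descendants. Fix also the joint law of two random vectors $\cR,\cS\in(0,1)^K$, each with sum one. Let $J$ satisfy $\Pp(J=j\mid\cR,\cS)=\cS_j$, and define $\alpha$ by
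\begin{equation}\label{eq:alpha}
\sum_{i=1}^K\E[A_i]=1,\qquad\text{where}\quad A_i=\cR_i^\alpha\I{J\in\Gamma_i}.
\end{equation}
The sum is continuous and strictly decreasing in $\alpha$, above one at $0$ and below one at $1$. So $\alpha$ is well defined and lies in $(0,1)$.

To \emph{glue} spaces $\fX_i=(\cX_i,d_i,\mu_i,\rho_i)$, $1\le i\le K$, sample independent points $\eta_i$ according to $\mu_i$, multiply the distances of $\fX_i$ by $\cR_i^\alpha$ and its measure by $\cS_i$, and identify $\rho_j$ with $\eta_i$ whenever $j$ is a child of $i$. The result carries the quotient metric and the sum of the measures, and is rooted at $\rho_1$. The first fixed point equation is
\begin{equation}\label{fix:space}
\fX\eqd\text{the gluing of }\fX^{(1)},\dots,\fX^{(K)}.
\end{equation}
Here and below, the superscripts $(1),\dots,(K)$ denote independent copies, independent of $(\cR,\cS)$ and of all auxiliary variables.

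For $x\in\cX_j$, let $p_i(x)$ be $x$ if $j=i$, be $\eta_i$ if $j\in\Gamma_i\setminus\{i\}$, and be $\rho_i$ if $j\notin\Gamma_i$. Since $\Gamma$ is a tree, any route from $x$ to the piece $\cX_i$ enters it at $p_i(x)$. The glued metric is therefore
\begin{equation}\label{eq:metric}
d(x,y)=\sum_{i=1}^K\cR_i^\alpha\,d_i(p_i(x),p_i(y)).
\end{equation}

\subsection{Recursive decompositions of excursions}\label{sec:exc}

Let $\Xi=(\xi_1,\dots,\xi_K)$ be uniform on $(0,1)^K$ and independent of $(\cR,\cS)$. Explore $\Gamma$ depth first and lay down intervals from left to right. A leaf $i$ receives one interval of length $\cS_i$. Any other node $i$ receives an interval of length $\xi_i\cS_i$ at its first visit and one of length $(1-\xi_i)\cS_i$ at its last. Let $\Lambda_i\subseteq[0,1]$ be the set received by $i$, and put $\varphi_i(t)=\Leb(\Lambda_i\cap[0,t])/\cS_i$ for $t\in[0,1]$. For $t\in\Lambda_j$ we have
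\begin{equation}\label{eq:phi}
\varphi_i(t)=\xi_i\quad\text{if }j\in\Gamma_i\setminus\{i\},\qquad\qquad
\varphi_i(t)\in\{0,1\}\quad\text{if }j\notin\Gamma_i.
\end{equation}
Excursions $f_1,\dots,f_K$ are combined into the excursion $g$ which, on each interval of $\Lambda_i$, has the increments of $\cR_i^\alpha f_i\circ\varphi_i$. As $\varphi_i$ is constant on the other intervals, $g=\sum_i\cR_i^\alpha f_i\circ\varphi_i$. The second fixed point equation thus reads
\begin{equation}\label{fix:exc}
\cZ\eqd\sum_{i=1}^K\cR_i^\alpha\,\cZ^{(i)}\circ\varphi_i .
\end{equation}

Up to scaling, $g$ arises from $f_1$ by inserting the other excursions one at a time. When $e$ is inserted into $f$ at time $u$, distances within $e$ and within $f$ do not change, and a time $s$ of $e$ is at distance $e(s)+d_f(u,t)$ from a time $t$ of $f$. In other words, $\cT_e$ is grafted by its root on the point of $\cT_f$ coded by $u$. So $\fT_g$ is the gluing of the $\fT_{f_i}$, with $\eta_i$ coded by $\xi_i$. In particular, if $\cZ$ solves \eqref{fix:exc}, then $\fT_\cZ$ solves \eqref{fix:space}.

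\head{Examples.} {\bf 1)} For the Brownian CRT, $\Gamma$ is a root with two children, $\cR=\cS$ is Dirichlet$(\frac12,\frac12,\frac12)$ and $\alpha=1/2$. {\bf 2)} For the dual of the recursive triangulation, $K=2$, $\cR=\cS$ is Dirichlet$(2,1)$ and $\alpha=(\sqrt{17}-3)/2$.

\section{Main results}\label{sec:results}

\subsection{Characterization of the fixed points}

The following is Theorem~1 of \cite{BS}. (We use the numbering of the arXiv version.)

\begin{thm}[Broutin and Sulzbach]\label{thm:main}
Let $0<c<\infty$.
\begin{itemize}
\item[i)] In distribution, exactly one random excursion $\cZ$ solves \eqref{fix:exc} and has $\E[\cZ(\xi)]=c$.
\item[ii)] If a random space $\fX$ solves \eqref{fix:space} and $\E[d(\rho,\zeta_1)]=c$, then $\rho\in\supp\mu$ almost surely and $(\supp\mu,d,\mu,\rho)\eqd\fT_\cZ$.
\end{itemize}
Moreover, all moments of $\|\cZ\|$ are finite and, with probability one,
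\begin{itemize}
\item[iii)] $\cZ$ is positive on $(0,1)$;
\item[iv)] $\cZ$ is monotonic on no interval of positive length.
\end{itemize}
\end{thm}

The next statement contains Theorem~2 of \cite{BS}, whose second part also assumes that $\fX_0$ is a real tree with a measure of full support.

\begin{thm}\label{thm:attr}
Let $\fX_0$ be a random space with $\E[d(\rho,\zeta_1)]=c$, and let $\fX_{n+1}$ be the gluing of $K$ independent copies of $\fX_n$. Then $\fX_n\to\fT_\cZ$ in distribution for the GP topology. If $\E[\|\fX_0\|^m]<\infty$ for $m=1+\lfloor1/\alpha\rfloor$, the same holds for the GHP topology.
\end{thm}

\subsection{Fractal dimensions}

\begin{thm}\label{thm:dim}
Almost surely, the Hausdorff and Minkowski dimensions of $\cT_\cZ$ both equal $1/\alpha$.
\end{thm}

In Theorems~4 and~5 of \cite{BS}, the upper bound is proved when the $\cR_i$ have densities, and the lower bound when they have a finite negative moment. Neither assumption is made here.

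\subsection{Overview of the main techniques}\label{sec:overview}

The right-hand sides of \eqref{eq:metric} and \eqref{fix:exc} are linear, so they make sense for the difference of two metrics or of two excursions. To identify two laws, it is then enough to show that each coordinate of a difference tends to zero under iteration. A coordinate involves at most two sample points, and no joint law has to be described.

This replaces three parts of the proof in \cite{BS}. First, one inequality, \eqref{eq:two} below, and a truncation take the place of the induction on the number of points, its case analysis, and the theorems of Durrett and Liggett \cite{DL} and Vervaat \cite{Ve}. Second, uniqueness of the excursion is proved directly, whereas \cite{BS} derives moment bounds from the uniqueness of the tree and then runs a second contraction. Third, \emph{iii)} and \emph{iv)} follow from one step of the recursion, with no need for the Markov chain of exit points and its recurrence.

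Several ingredients are borrowed. Building two solutions from the same scaling factors is the coupling of \cite{AG}. The view of a glue point as one more sample point, and the resulting linear maps on distance matrices, are in \cite{BS}. The $L^2$ estimate in Lemma~\ref{lem:scalar} is the classical one of the contraction method \cite{Ro}. The construction in Section~\ref{sec:construction} is a streamlined form of that in \cite{BS15,BS}, and the sum in \eqref{fix:exc} is written in \cite{BS15} for $K=2$. The measure used in Section~\ref{sec:lower} is the one chosen in \cite{BS}.

\section{Proofs of the existence and uniqueness results}

\subsection{Three linear recursions}\label{sec:scalar}

For a real random variable $X$, and for a random continuous function $F$ of any sign with $F(0)=F(1)=0$, set
\[
\sA X=\sum_{i=1}^KA_iX^{(i)},\qquad\qquad \Phi F=\sum_{i=1}^K\cR_i^\alpha\,F^{(i)}\circ\varphi_i .
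\]
These operations are linked by
\begin{equation}\label{eq:point}
(\Phi F)(\xi)\eqd\sA\big(F(\xi)\big).
\end{equation}
Indeed, realize $J$ as the index with $\xi\in\Lambda_J$. Given $(\cR,\cS,\Xi)$, it has law $\cS$, and $\varphi_J(\xi)$ is uniform and independent of it. So the vector $(\xi_i')$ obtained from $\Xi$ by replacing $\xi_J$ with $\varphi_J(\xi)$ is uniform and independent of $(\cR,\cS,J)$. By \eqref{eq:phi}, $(\Phi F)(\xi)=\sum_iA_iF^{(i)}(\xi'_i)$, which proves \eqref{eq:point}.

The third operation acts on random matrices $M=(M_{kl})_{k,l\ge0}$. Given $(\cR,\cS)$, let $J_1,J_2,\dots$ be i.i.d.\ with law $\cS$. Put $\sigma_i(0)=0$ and define
\[
(\sG M)_{kl}=\sum_{i=1}^K\cR_i^\alpha\,M^{(i)}_{\sigma_i(k)\sigma_i(l)},\qquad\text{where for }k\ge1,\quad
\sigma_i(k)=\begin{cases}k+1&\text{if }J_k=i,\\ 1&\text{if }J_k\in\Gamma_i\setminus\{i\},\\ 0&\text{if }J_k\notin\Gamma_i.\end{cases}
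\]
If $D$ is the distance matrix of $\fX$, then $\sG D$ is that of the gluing of $\fX^{(1)},\dots,\fX^{(K)}$. This is \eqref{eq:metric}, with $\zeta^{(i)}_1$ as the glue point $\eta_i$ and $\zeta^{(J_k)}_{k+1}$ as the $k$-th sample point of the glued space. In particular, \eqref{fix:space} implies $\sG D\eqd D$.

Each $\sL\in\{\sA,\Phi,\sG\}$ acts on laws, and can be iterated with fresh randomness. Given a random pair $(X,Y)$, we may apply $\sL$ to both coordinates at once, using independent copies of the pair and the same auxiliary variables. By linearity, $n$ steps produce a pair $(X_n,Y_n)$ with
\begin{equation}\label{eq:coupling}
X_n\eqd\sL^nX,\qquad Y_n\eqd\sL^nY,\qquad X_n-Y_n\eqd\sL^n(X-Y).
\end{equation}

We shall often meet non-negative sequences such that
\begin{equation}\label{eq:seq}
x_{n+1}\le q\,x_n+y_n,\qquad\text{with }0\le q<1\text{ and }x_0<\infty.
\end{equation}
Then $x_n\le q^nx_0+\sum_{j<n}q^{n-1-j}y_j$. So if $(y_n)$ is bounded, tends to zero or is summable, then $(x_n)$ has the same property.

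\begin{lem}\label{lem:scalar}
Let $X$ be an integrable real random variable with mean zero.
\begin{itemize}
\item[i)] If $X$ is bounded, then $\sum_n\|\sA^nX\|_m<\infty$ for every integer $m\ge2$.
\item[ii)] In all cases, $\|\sA^nX\|_1\to0$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{i)} Since $0\le A_i<1$, \eqref{eq:alpha} gives $q_m:=(\sum_i\E[A_i^m])^{1/m}<1$ for $m\ge2$. Every $\sA^nX$ is centred, so cross terms vanish and $\|\sA^nX\|_2=q_2^n\|X\|_2$. This is the case $m=2$. Next, for any $Y$ and $m\geq 2$, expand $(\sum_iA_i|Y^{(i)}|)^m$ into $K^m$ terms. A term that involves at least two different copies has mean at most $\|Y\|_{m-1}^m$, by independence and Jensen's inequality. Taking $m$-th roots,
\begin{equation}\label{eq:moment}
\|\sA Y\|_m\le q_m\|Y\|_m+K\|Y\|_{m-1}.
\end{equation}
With $Y=\sA^nX$ this has the form \eqref{eq:seq}, so summability passes from $m-1$ to $m$.

\emph{ii)} Choose a bounded centred $B$ with $\|X-B\|_1\le\varepsilon$. By \eqref{eq:alpha}, $\sA$ does not increase the $L^1$ norm. So \eqref{eq:coupling} gives $\|\sA^nX\|_1\le\|\sA^nB\|_2+\varepsilon$, and $\|\sA^nB\|_2\to0$.
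\end{proof}

\subsection{Uniqueness}\label{sec:unique}

\begin{prop}\label{prop:exc}
If two random excursions $\cY,\cZ$ solve \eqref{fix:exc} and $\E[\cY(\xi)]=\E[\cZ(\xi)]<\infty$, then $\cY\eqd\cZ$.
\end{prop}

\begin{proof}
Take $\cY$ and $\cZ$ independent. By \eqref{eq:coupling}, \eqref{eq:point} and Lemma~\ref{lem:scalar}, there are pairs $(\cY_n,\cZ_n)$ with $\cY_n\eqd\cY$, $\cZ_n\eqd\cZ$ and
\[
\E\int_0^1|\cY_n(t)-\cZ_n(t)|\,dt=\big\|\sA^n\big(\cY(\xi)-\cZ(\xi)\big)\big\|_1\longrightarrow0.
\]
Hence the processes $t\mapsto\int_0^t\cY$ and $t\mapsto\int_0^t\cZ$ have the same law, and so do their derivatives.
\end{proof}

\begin{prop}\label{prop:mat}
Let $D,D'$ be the distance matrices of two random spaces, with $\E[D_{01}]=\E[D'_{01}]<\infty$ and $\sG D'\eqd D'$. Then $\sG^nD\to D'$ in the sense of finite-dimensional distributions. In particular, if also $\sG D\eqd D$, then $D\eqd D'$.
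\end{prop}

\begin{proof}
Call a random matrix \emph{exchangeable} if it is symmetric, vanishes on the diagonal, and has a law invariant under permutations of the positive indices. If $M$ is exchangeable then so is $\sG M$, since permuting its indices amounts to permuting the $J_k$ and the indices $2,3,\dots$ of each $M^{(i)}$.

Let $M$ be exchangeable, and condition on $(\cR,\cS,J_1,J_2)$. As $\sigma_i(1)>0$ exactly when $J_1\in\Gamma_i$,
\begin{equation}\label{eq:one}
(\sG M)_{01}\eqd\sA(M_{01}).
\end{equation}
The indices $\sigma_i(1)$ and $\sigma_i(2)$ can be distinct and both positive only if $J_1,J_2\in\Gamma_i$ and $i\in\{J_1,J_2\}$, which forces $i=\min(J_1,J_2)$. For every other $i$, the entry $M^{(i)}_{\sigma_i(1)\sigma_i(2)}$ is either zero or a copy of $M_{01}$. Therefore
\begin{equation}\label{eq:two}
\|(\sG M)_{12}\|_1\le q\,\|M_{12}\|_1+K\,\|M_{01}\|_1,\qquad q=\E\big[\max_i\cR_i^\alpha\big]<1.
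\end{equation}

Now take $D$ and $D'$ independent, and $M=D-D'$. This matrix is exchangeable, its entries are integrable by the triangle inequality, and $M_{01}$ is centred. By \eqref{eq:one} and Lemma~\ref{lem:scalar}, $\|(\sG^nM)_{01}\|_1\to0$. By \eqref{eq:two} and \eqref{eq:seq}, $\|(\sG^nM)_{12}\|_1\to0$. By exchangeability, every entry of $\sG^nM$ tends to zero in $L^1$. The claim follows, because \eqref{eq:coupling} realizes $\sG^nM$ as the difference between a copy of $\sG^nD$ and a copy of $D'$.
\end{proof}

\subsection{Construction of a solution}\label{sec:construction}

\begin{proof}[Proof of Theorem~\ref{thm:main} i), ii) and of the moment bounds]
Let $\Theta$ be the set of finite words on $\{1,\dots,K\}$. Mark each $\vartheta\in\Theta$ with an independent copy $(\cR^\vartheta,\cS^\vartheta,\Xi^\vartheta)$ of $(\cR,\cS,\Xi)$, and let $\varphi_i^\vartheta$ be the associated maps. Define excursions by
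\begin{equation}\label{eq:iter}
\cZ_0^\vartheta(t)=6c\,t(1-t),\qquad\qquad
\cZ^\vartheta_{n+1}=\sum_{i=1}^K(\cR_i^\vartheta)^\alpha\,\cZ_n^{\vartheta i}\circ\varphi_i^\vartheta .
\end{equation}
By \eqref{eq:point} and \eqref{eq:alpha}, $\E[\cZ_n^\vartheta(\xi)]=c$ for all $n$. The increments $F_n=\cZ^\vartheta_{n+1}-\cZ^\vartheta_n$ satisfy $F_{n+1}\eqd\Phi F_n$, and $F_0$ is bounded with $\E[F_0(\xi)]=0$. Fix an integer $m>1/\alpha$. By \eqref{eq:point} and Lemma~\ref{lem:scalar}, the sequence $\|F_n(\xi)\|_m$ is summable.

From \eqref{eq:phi} we read that $\|\Phi F\|\le\max_i\cR_i^\alpha\|F^{(i)}\|+\sum_i|F^{(i)}(\xi_i)|$. Bound the $m$-th power of the maximum by the sum of the $m$-th powers. For $x_n=\E[\|F_n\|^m]^{1/m}$, Minkowski's inequality then gives
\begin{equation}\label{eq:sup}
x_{n+1}\le r_m\,x_n+K\|F_n(\xi)\|_m,\qquad r_m=\Big(\sum_{i=1}^K\E[\cR_i^{\alpha m}]\Big)^{1/m}<1.
\end{equation}
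So $\sum_nx_n<\infty$. Hence $\cZ_n^\vartheta$ converges in the supremum norm, almost surely and in every $L^m$, to an excursion $\cZ^\vartheta$. The limits are identically distributed, $\cZ^\vartheta$ depends only on the marks of the words that begin with $\vartheta$, and they satisfy the recursion in \eqref{eq:iter}. Thus $\cZ=\cZ^\varnothing$ solves \eqref{fix:exc}, $\E[\cZ(\xi)]=c$, and $\|\cZ\|$ has moments of all orders. With Proposition~\ref{prop:exc}, this proves \emph{i)}.

Let $\fX$ be as in \emph{ii)}. Since $\fT_\cZ$ also solves \eqref{fix:space}, Proposition~\ref{prop:mat} shows that their distance matrices have the same law. The property $\inf_{k\ge1}D_{0k}=0$ holds almost surely for $\fT_\cZ$, hence for $\fX$, so $\rho\in\supp\mu$. Now \emph{ii)} follows from \eqref{eq:recon}.
\end{proof}

\subsection{Properties of the encoding}\label{sec:paths}

Both remaining claims follow from the fact that the root and two sample points form a non-degenerate triangle. For a distance matrix $D$, let $\Delta_D(j,k,l)=D_{jk}+D_{kl}-D_{jl}\ge0$.

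\begin{lem}\label{lem:triangle}
The distance matrix of $\fT_\cZ$ satisfies $\Delta_D(1,0,2)>0$ and $\Delta_D(0,1,2)>0$ almost surely.
\end{lem}

\begin{proof}
Let $p=\Pp(D_{01}=0)$, so that $p<1$. Since $D_{01}\eqd\sA(D_{01})$ and $A_1,A_J>0$, we have $p\le p\,\Pp(J=1)+p^2\,\Pp(J\ne1)$. Hence $p=0$.

Next, $D\eqd\sG D$ and
\[
\Delta_{\sG D}(j,k,l)=\sum_{i=1}^K\cR_i^\alpha\,\Delta_{D^{(i)}}\big(\sigma_i(j),\sigma_i(k),\sigma_i(l)\big),
\]
which vanishes only if every term does. We condition on $(\cR,\cS,J_1,J_2)$ and examine one term.

Let $\pi=\Pp(\Delta_D(1,0,2)=0)$, and take $i=1$. If $J_1\neq 1$ and $J_2\ne1$, the term is $2\cR_1^\alpha D^{(1)}_{01}>0$. Otherwise $\sigma_1(1),\sigma_1(2)$ are distinct and positive, and the term vanishes with probability $\pi$. So $\pi\le\Pp(1\in\{J_1,J_2\})\,\pi$, and $\pi=0$.

Let $\pi'=\Pp(\Delta_D(0,1,2)=0)$, and take $i=J_1$. If $J_2\notin\Gamma_{i}$, the term is $2\cR_i^\alpha D^{(i)}_{02}>0$. Otherwise $\sigma_i(1),\sigma_i(2)$ are distinct and positive. So $\pi'\le\Pp(J_2\in\Gamma_{J_1})\,\pi'$, and $\pi'=0$ because $\Pp(J_1=2,J_2=1)>0$.
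\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} iii) and iv)]
Let $\zeta_1,\zeta_2$ be coded by independent uniform times $U_1,U_2$, and let $w$ be the minimum of $\cZ$ between them. Then $\Delta_D(1,0,2)=2w$ and $\Delta_D(0,1,2)=2(\cZ(U_1)-w)$. By Lemma~\ref{lem:triangle}, symmetry and Fubini's theorem, almost surely,
\[
0<\min_{[s,t]}\cZ<\min\{\cZ(s),\cZ(t)\}\qquad\text{for almost all }s<t.
\]
The first inequality excludes a zero in $(0,1)$, and the second excludes an interval of monotonicity. Theorem~\ref{thm:main} is now fully proved.
\end{proof}

\noindent\textsc{Remark.} No solution of \eqref{fix:space} has $\E[D_{01}]=\infty$. Otherwise, for any $\lambda>0$, there would be a variable $0\le Y\le D_{01}$ with mean $\lambda c$. Then $\sA^nY$ is stochastically at most $D_{01}$, and converges in law to $\lambda\cZ(\xi)$ by \eqref{eq:coupling} and Lemma~\ref{lem:scalar}. This is absurd for large $\lambda$. Theorems~\ref{thm:main} and~\ref{thm:dim} therefore cover every non-trivial solution with full support.

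\subsection{Attractiveness: Proof of Theorem~\ref{thm:attr}}\label{sec:attr}

By Proposition~\ref{prop:mat}, $\fX_n[k]\to\fT_\cZ[k]$ in distribution for each $k$, and $\fT_\cZ[k]\to\fT_\cZ$ by \eqref{eq:recon}. By the usual approximation theorem \cite[Theorem~3.2]{Bi}, it suffices to show that, for the relevant distance and all $\varepsilon>0$,
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\Pp\big(\mathrm{dist}(\fX_n[k],\fX_n)>\varepsilon\big)=0.
\]

Fix $\ell$. For $n\ge\ell$, the space $\fX_n$ is made of $K^\ell$ rescaled copies of $\fX_{n-\ell}$, which we call cells. Their scaling factors are independent of the copies, and have a law that does not depend on $n$. A sample point is drawn by choosing a cell according to its mass and then a point in it. Its mean distance to the root of that cell is $\delta_\ell=c\,\E[\cR_J^\alpha]^\ell$.

Move all mass to the roots of the cells, both for $\mu$ and for the empirical measure of $\zeta_1,\dots,\zeta_k$. By Markov's and Jensen's inequalities, each measure changes by at most $\sqrt{\delta_\ell}$ in mean Prokhorov distance. As $k\to\infty$, the total variation distance between the two new measures tends to zero in probability, uniformly in $n\geq\ell$, by the law of large numbers for the cell frequencies. Since $\delta_\ell\to0$, this proves GP convergence.

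The probability that every cell is sampled also tends to one, uniformly in $n\ge\ell$. On that event, the Hausdorff distance between $\fX_n[k]$ and $\fX_n$ is at most twice the largest height of a cell. This height has $L^m$ norm at most $r_m^\ell h_{n-\ell}$, where $h_n=\E[\|\fX_n\|^m]^{1/m}$. So it remains to show that $(h_n)$ is bounded. The height $Y_n$ of a sample point of $\fX_n$ has mean $c$, and $Y_{n+1}\eqd\sA Y_n$. Applying \eqref{eq:moment} and \eqref{eq:seq} to the orders $2,\dots,m$ in turn gives $\sup_n\|Y_n\|_m<\infty$. Finally, \eqref{eq:metric} gives $h_{n+1}\le r_mh_n+K\|Y_n\|_m$ just as \eqref{eq:phi} gave \eqref{eq:sup}, and \eqref{eq:seq} applies.\qed

\section{Proofs of the geometric properties}\label{sec:geom}

We prove Theorem~\ref{thm:dim}, keeping the notation of Section~\ref{sec:construction}. Put $\cV(\varnothing)=1$ and $\cV(\vartheta i)=\cV(\vartheta)\cR_i^\vartheta$. Each $\fT_{\cZ^\vartheta}$ is the gluing of the $\fT_{\cZ^{\vartheta i}}$. So each word $\vartheta$ gives a \emph{cell} $\cT_\vartheta\subseteq\cT_\cZ$, which is $\cT_{\cZ^\vartheta}$ with distances multiplied by $\cV(\vartheta)^\alpha$. We write $\rho_\vartheta$ for its root and $H_\vartheta=\cV(\vartheta)^\alpha\|\cZ^\vartheta\|$ for its height. By the definition of gluing, $\cT_\vartheta=\bigcup_i\cT_{\vartheta i}$, two cells of the same generation share at most one point, and the segment from $\rho$ to any point of $\cT_\vartheta$ passes through $\rho_\vartheta$.

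\subsection{Upper bound on the Minkowski dimension}

Let $s>1/\alpha$. Since $\cV(\vartheta)$ and $\cZ^\vartheta$ are independent,
\[
\E\sum_{\vartheta\in\Theta}H_\vartheta^s=\E[\|\cZ\|^s]\sum_{n\ge0}\Big(\sum_{i=1}^K\E[\cR_i^{\alpha s}]\Big)^n<\infty .
\]
So $C=\sum_\vartheta H_\vartheta^s$ is almost surely finite, and for every $\delta>0$ at most $C\delta^{-s}$ cells have height $\delta$ or more. Start from the whole tree and split such cells until none is left. This covers $\cT_\cZ$ by at most $1+KC\delta^{-s}$ cells, each contained in an open ball of radius $\delta$. Hence the upper Minkowski dimension is at most $s$, and we let $s\downarrow1/\alpha$.

\subsection{Lower bound on the Hausdorff dimension}\label{sec:lower}

If $\vartheta\ne\vartheta'$ have the same length, $x\in\cT_\vartheta$ and $y\in\cT_{\vartheta'}$, then
\begin{equation}\label{eq:sep}
d(x,y)\ge\min\{d(x,\rho_\vartheta),\,d(y,\rho_{\vartheta'})\}.
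\end{equation}
Otherwise both $\rho_\vartheta$ and $\rho_{\vartheta'}$ would lie strictly below the last common ancestor of $x$ and $y$, and the two cells would share a segment of positive length.

For an infinite word $\omega$, let $\omega|n$ be its prefix of length $n$. The cells $\cT_{\omega|n}$ shrink to a point $x(\omega)$, which depends continuously on $\omega$ because $C<\infty$. Let $\nu$ be the random probability measure on infinite words which gives mass $\cV(\vartheta)$ to the words beginning with $\vartheta$. Given the marks, sample $\omega$ according to $\nu$. For $n\ge0$, with $\vartheta=\omega|n$, put
\[
L_n=-\log\cR^{\vartheta}_{\omega_{n+1}},\qquad\qquad
W_n=\I{\omega_{n+1}\ne1}\,(\cR_1^\vartheta)^\alpha\,\cZ^{\vartheta1}(\xi_1^\vartheta).
\]
If $k\ge n$ and $\omega_{k+1}\ne1$, the segment from $\rho_{\omega|n}$ to $x(\omega)$ crosses the cell of $(\omega|k)1$ from its root to its glue point. Hence
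\begin{equation}\label{eq:depth}
d(x(\omega),\rho_{\omega|n})\ge\cV(\omega|k)^\alpha\,W_k\qquad\text{for all }k\ge n.
\end{equation}

The pairs $(L_n,W_n)$ are i.i.d. Indeed, given $\omega_1=i$, the shifted word and the marks of the words beginning with $i$ form a copy of the whole system. This copy is independent of the other marks, and these determine $(L_0,W_0)$. Moreover $\chi=\E[L_0]=-\sum_i\E[\cR_i\log\cR_i]$ lies in $(0,\log K]$, and $\Pp(W_0>\varepsilon)>0$ for some $\varepsilon>0$. By the law of large numbers, almost surely, $n^{-1}\log\cV(\omega|n)\to-\chi$, and the first $k\ge n$ with $W_k>\varepsilon$ satisfies $k/n\to1$.

Fix $0<a<\chi<b$. By \eqref{eq:depth} and Fubini's theorem, for almost every realization of the marks there is an $N$ such that the set
\[
\Omega_N=\big\{\omega:\ \cV(\omega|n)\le e^{-an}\text{ and }d(x(\omega),\rho_{\omega|n})>e^{-\alpha bn}\text{ for all }n\ge N\big\}
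\]
has positive $\nu$-measure. Let $\bar\nu$ be the image under $x$ of the restriction of $\nu$ to $\Omega_N$. Suppose that $U\subseteq\cT_\cZ$ is closed and $\diam U\le e^{-\alpha bn}$ for some $n\ge N$. By \eqref{eq:sep}, all $\omega\in\Omega_N$ with $x(\omega)\in U$ have the same first $n$ letters, so $\bar\nu(U)\le e^{-an}$. Taking $n$ as large as possible gives
\[
\bar\nu(U)\le e^a(\diam U)^{a/(\alpha b)}.
\]
Summing over a cover by small closed sets shows that the Hausdorff measure of $\cT_\cZ$ in dimension $a/(\alpha b)$ is at least $e^{-a}\nu(\Omega_N)>0$. Letting $a,b\to\chi$, we find that the Hausdorff dimension is at least $1/\alpha$. It never exceeds the lower Minkowski dimension, so Theorem~\ref{thm:dim} follows.\qed

{\small
\begin{thebibliography}{99}
\setlength{\itemsep}{0.15em}
\bibitem{ADH} R.~Abraham, J.-F.~Delmas and P.~Hoscheit. A note on the Gromov--Hausdorff--Prokhorov distance between (locally) compact metric measure spaces. \emph{Electron. J. Probab.} 18, no.~14, 2013.
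\bibitem{AG} M.~Albenque and C.~Goldschmidt. The Brownian continuum random tree as the unique solution to a fixed point equation. \emph{Electron. Commun. Probab.} 20:1--14, 2015.
\bibitem{Al91} D.~Aldous. The continuum random tree I. \emph{Ann. Probab.} 19:1--28, 1991.
\bibitem{Al94} D.~Aldous. Recursive self-similarity for random trees, random triangulations and Brownian excursion. \emph{Ann. Probab.} 22:527--545, 1994.
\bibitem{Bi} P.~Billingsley. \emph{Convergence of Probability Measures}. Wiley, second edition, 1999.
\bibitem{BS15} N.~Broutin and H.~Sulzbach. The dual tree of a recursive triangulation of the disk. \emph{Ann. Probab.} 43:738--781, 2015.
\bibitem{BS} N.~Broutin and H.~Sulzbach. Self-similar real trees defined as fixed points and their geometric properties. \emph{Electron. J. Probab.} 26:1--50, 2021. arXiv:1610.05331.
\bibitem{CRW} N.~Chee, F.~Rembart and M.~Winkel. A recursive distributional equation for the stable tree. \emph{Bernoulli} 30:1029--1054, 2024.
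\bibitem{CLG} N.~Curien and J.-F.~Le~Gall. Random recursive triangulations of the disk via fragmentation theory. \emph{Ann. Probab.} 39:2224--2270, 2011.
\bibitem{DL} R.~Durrett and T.~M.~Liggett. Fixed points of the smoothing transformation. \emph{Z. Wahrsch. Verw. Gebiete} 64:275--301, 1983.
\bibitem{Gr} M.~Gromov. \emph{Metric Structures for Riemannian and Non-Riemannian Spaces}. Birkh\"auser, 1999.
\bibitem{Iz} L.~Iziquel. Self-similar random structures defined as fixed points of distributional equations. arXiv:2204.10781, 2022.
\bibitem{LG} J.-F.~Le~Gall. Random trees and applications. \emph{Probab. Surv.} 2:245--311, 2005.
\bibitem{RW} F.~Rembart and M.~Winkel. Recursive construction of continuum random trees. \emph{Ann. Probab.} 46:2715--2748, 2018.
\bibitem{Ro} U.~R\"osler. A fixed point theorem for distributions. \emph{Stochastic Process. Appl.} 42:195--214, 1992.
\bibitem{Ve} W.~Vervaat. On a stochastic difference equation and a representation of non-negative infinitely divisible random variables. \emph{Adv. in Appl. Probab.} 11:750--783, 1979.
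\end{thebibliography}
}

\end{document}
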